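\documentclass{article}

\usepackage[margin=3.2cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{booktabs}
\usepackage{tcolorbox}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\alloc}{\mathcal{A}}
\newcommand{\pp}{\mathscr{P}}
\newcommand{\obj}{\mathcal{O}}

\title{Coherent Local Priority Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A local priority mechanism allocates objects under an arbitrary constraint by naming, at each infeasible allocation, the agents who must move to their next choice. Root and Ahn showed that two consistency conditions are sufficient, though not necessary, for such a mechanism to be group strategy-proof. We give a condition, coherence, which is necessary and sufficient. It applies to every assignment of compromisers, including those not known in advance to define a mechanism. It involves only sequences in which no agent compromises more than twice, a bound which is sharp, and it can be tested in time polynomial in the size of the assignment. Individual strategy-proofness admits no such test unless $\mathrm{P}=\mathrm{NP}$, even for efficient mechanisms. We also show that group strategy-proof and efficient mechanisms need not be local priority mechanisms, even in school choice, and we extend our description to all group strategy-proof mechanisms.
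\end{abstract}

We characterize the group strategy-proof local priority mechanisms. These mechanisms were introduced by \citet{RA23} for allocation problems with private values and an arbitrary feasibility constraint. Every agent starts at her favorite object. As long as the allocation is infeasible, a table fixed by the designer selects some agents, the local compromisers, and each of them moves one place down her ranking. Serial dictatorship, top trading cycles and deferred acceptance for school choice all have this form. The designer would like to know which tables give good incentives.

The main theorem of \citet{RA23} is a partial answer. If the algorithm always reaches a feasible allocation, and the table is forward and backward consistent, then the mechanism is group strategy-proof. Their paper shows by example that backward consistency is not necessary. \citet{RA20} do give an exact criterion, valid for all mechanisms, but it concerns the two-agent mechanisms obtained by fixing each possible profile of the other agents, rather than the table. Explicit characterizations are known for particular constraints, most notably house allocation \citep{Papai00,PU17}.

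Our main result is an exact condition on the table, for any constraint and any numbers of agents and objects. Take a sequence of compromises which ends at a feasible allocation $y$, and give each agent any one of the objects she held along the way. Coherence asks that the resulting allocation, unless it is $y$, be infeasible, and that none of its compromisers already hold her object in $y$. It is enough to impose this on sequences in which each agent compromises at most twice and some agent at most once, and to ask that such a sequence start from every allocation. Coherence holds if and only if the algorithm defines a mechanism and that mechanism is group strategy-proof. The bound on the number of compromises cannot be lowered, and the condition can be checked in polynomial time.

We then take up two questions raised at the end of \citet{RA23}. The first asks for conditions under which a local priority mechanism is individually strategy-proof and efficient. We show that this property is coNP-complete already with five agents, so no exact condition for it can be checked in polynomial time unless $\mathrm{P}=\mathrm{NP}$. The second asks when all unanimous and group strategy-proof mechanisms are local priority mechanisms, as they are in house allocation. This holds for every constraint precisely when there are at most two agents or at most two objects, and it fails in school choice. However, the description of outcomes which underlies coherence does extend to all group strategy-proof mechanisms.

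Sections \ref{sec:prelim} and \ref{sec:lp} set out the model. Section \ref{sec:incentives} contains the characterization and the hardness result. Section \ref{sec:comparisons} applies coherence to welfare comparisons, and section \ref{sec:example} uses it to construct a mechanism which no consistent table induces. Section \ref{sec:beyond} treats mechanisms outside the local priority class, and section \ref{sec:discussion} lists what remains open. The longer proofs are collected in the appendix.

\section{Preliminaries}\label{sec:prelim}

There is a set $N=\{1,\dots,n\}$ of agents and a finite set $\obj$ of $m\geq 2$ objects. The set of allocations is $\alloc=\obj^n$, and a nonempty constraint $C\subset\alloc$ lists the feasible ones. Inclusions are weak throughout. For allocations $x$ and $y$, let $d(x,y)=\{i:x_i\neq y_i\}$.

Let $P$ be the set of strict rankings of $\obj$ and $\pp=P^n$ the set of profiles. We write $a\succsim_i b$ if $a\succ_i b$ or $a=b$. The set $P^x$ consists of the profiles in which each agent $i$ ranks $x_i$ first. For a profile $\succ$ and an allocation $y$, let
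\[
U_\succ(y)=\{z\in\alloc : z_i\succsim_i y_i\text{ for all }i\}.
\]

A mechanism is a map $f:\pp\to C$. It is \textbf{efficient} if $f(\succ)$ is always the only feasible allocation in $U_\succ(f(\succ))$. It is \textbf{group strategy-proof} if no coalition can ever misreport so that all of its members are weakly better off and one is strictly better off. It is \textbf{individually strategy-proof} if no single agent can do so. A group strategy-proof mechanism with image $C$ is efficient, since the coalition $N$ could otherwise obtain a Pareto improvement.

A profile $\succ'$ is a \textbf{monotonic transformation} of $\succ$ at $y$ if $U_{\succ'}(y)\subset U_\succ(y)$. We say that $f$ is \textbf{monotonic at} $\succ$ if $f(\succ')=f(\succ)$ for every monotonic transformation $\succ'$ of $\succ$ at $f(\succ)$. Maskin monotonicity requires this at every profile. We use the following known equivalence, which for house allocation goes back to \citet{Papai00} and \citet{Takamiya01}.

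\begin{proposition}[\citealp{RA20}; {\citealp[Proposition 9]{RA23}}]\label{prop:maskin}
For any constraint, a mechanism is group strategy-proof if and only if it is monotonic at every profile.
\end{proposition}

\section{Local Priority Mechanisms}\label{sec:lp}

Following \citet{RA23}, a \textbf{local compromiser assignment}, or simply an assignment, is a map $\alpha:\alloc\to 2^N$ such that $\alpha(x)$ is empty exactly when $x\in C$. Given a profile, the local priority algorithm proceeds as follows.

\begin{tcolorbox}
\fbox{Step 0} Give every agent her top choice, and call this allocation $x^0$.

\vspace{0.2cm}
\fbox{Step $t\geq 1$} If $x^{t-1}\in C$, return it. If some member of $\alpha(x^{t-1})$ holds her last choice, the algorithm fails. Otherwise obtain $x^t$ by moving each member of $\alpha(x^{t-1})$ to her next choice.
\end{tcolorbox}

The assignment is \textbf{implementable} if the algorithm never fails. It then induces the \textbf{local priority mechanism} $LP_\alpha$.

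\begin{definition}
A \textbf{path} is a sequence of allocations $x^0,\dots,x^p$, with $p\geq 0$, such that
\[
\emptyset\neq d(x^t,x^{t+1})\subset\alpha(x^t)\quad\text{for all }t<p.
\]
The agents in $d(x^t,x^{t+1})$ \textbf{move} at $x^t$. The path is \textbf{complete} if $x^p\in C$, and \textbf{acyclic} if no agent returns to an object she has left. Its \textbf{span} is $\prod_{i\in N}\{x^0_i,\dots,x^p_i\}$.
\end{definition}

The path which the algorithm follows at a profile $\succ$ is called the \textbf{run} at $\succ$. If the algorithm returns $y$, the span of the run is $U_\succ(y)$. When $\alpha$ is implementable, the runs are exactly the complete acyclic paths in which all compromisers move at every step. To realize such a path as a run, let each agent rank first the objects she holds, in the order in which she holds them.

An assignment is \textbf{forward consistent} if $d(x,x')\subset\alpha(x)$ implies $\alpha(x)-d(x,x')\subset\alpha(x')$. It is \textbf{backward consistent} if, for every acyclic path $x^0,\dots,x^p$ with $d(x^0,x^1)=\{i\}$ and $x^p\notin C$, we have $i\in\alpha(x')$ whenever $d(x^0,x')\subset\alpha(x^p)-\{i\}$. It is \textbf{consistent} if it has both properties. Theorem 1 of \citet{RA23} states that $LP_\alpha$ is group strategy-proof whenever $\alpha$ is implementable and consistent.

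\section{Incentives and Efficiency}\label{sec:incentives}

We start with an assignment whose incentives fail, but only after many compromises.

\begin{example}\label{ex:sharp}
There are $n\geq 2$ agents and three objects $a,b,c$. The only feasible allocations are $\mathbf b=(b,\dots,b)$ and $\mathbf c=(c,\dots,c)$. Let $x^*=(b,a,\dots,a)$. At an infeasible $x$, agent $1$ is the only compromiser if $x=x^*$ or $x_1=a$. Otherwise the compromisers are the holders of $a$ or, if there are none, the holders of $b$. Nobody gives up $c$, so the assignment is implementable. If agent $1$ ranks the objects $b,c,a$ and the others rank them $a,b,c$, the run is
\[
(b,a,\dots,a)\to(c,a,\dots,a)\to(c,b,\dots,b)\to(c,c,\dots,c).
\]
All agents would gain by jointly ranking $b$ first.
\end{example}

The allocation $\mathbf b$ is never visited in this run, but it lies in the span. Our condition therefore restricts $\alpha$ on the whole span of a path.

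\subsection{Group Strategy-proof Local Priority Mechanisms}

\begin{definition}
An allocation $z$ \textbf{points to} a feasible allocation $y$ if either $z=y$ or
\[
\emptyset\neq\alpha(z)\subset d(z,y).
\]
A complete path is \textbf{coherent} if every allocation in its span points to its last allocation.
\end{definition}

\begin{definition}
A path is \textbf{short} if every agent moves at most twice and some agent moves at most once. The assignment $\alpha$ is \textbf{coherent} if every allocation begins some short complete path, and every short complete path is coherent.
\end{definition}

The definition makes no reference to preferences. However large $\obj$ is, a short path involves at most three objects for each agent and at most $2n-1$ individual moves.

\begin{theorem}\label{thm:main}
For any constraint $C$ and any local compromiser assignment $\alpha$, the following are equivalent:
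\begin{enumerate}
\item[(i)] $\alpha$ is implementable and $LP_\alpha$ is group strategy-proof;
\item[(ii)] $\alpha$ is coherent;
\item[(iii)] every allocation begins some complete path, and every complete path is coherent.
\end{enumerate}
In this case $LP_\alpha$ is efficient, and $LP_\alpha(\succ)$ is the unique $y\in C$ such that every allocation in $U_\succ(y)$ points to $y$.
\end{theorem}

The proof begins by observing that $LP_\alpha$ is monotonic at a profile exactly when the run there is coherent. Two further steps remove the dependence on profiles. The first shows that any incoherent path can be replaced by a short one. The second shows that group strategy-proofness makes every complete path coherent, including paths which the algorithm could never follow because an agent revisits an object. Each step has a consequence of its own.

\begin{corollary}\label{cor:three}
A local priority mechanism is group strategy-proof if and only if it is monotonic at those profiles where every agent receives one of her top three choices.
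\end{corollary}

\begin{corollary}\label{cor:poly}
Given the table of $\alpha$, which has $K=m^n$ entries, one can decide whether $\alpha$ is implementable with $LP_\alpha$ group strategy-proof using $O(K^4)$ elementary operations on allocations.
\end{corollary}

For comparison, there are $(m!)^n$ profiles. Example \ref{ex:sharp} shows that the bounds in the definition of a short path are the best possible for every $n\geq 2$.

\begin{proposition}\label{prop:sharp}
In Example \ref{ex:sharp}, every allocation begins a complete path in which each agent moves at most once. In every incoherent complete path, agent $1$ moves at least once and each other agent moves at least twice.
\end{proposition}

Thus the failure in that example is invisible on paths with fewer than $2n-1$ moves, and ``three'' cannot be replaced by ``two'' in Corollary \ref{cor:three}.

The theorem of \citet{RA23} is recovered from Theorem \ref{thm:main} through the next proposition, which we prove directly. Section \ref{sec:example} shows that coherence yields strictly more mechanisms.

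\begin{proposition}\label{prop:consistent}
Every implementable and consistent assignment is coherent.
\end{proposition}

\subsection{Individually Strategy-proof Local Priority Mechanisms}

One might hope for a similar test for individual strategy-proofness, at least among efficient mechanisms. There is none unless $\mathrm{P}=\mathrm{NP}$.\footnote{\citet{GL21} study the complexity of verifying incentive properties when a rule is given by its outcomes at all profiles, or by a circuit. The input here is the table of $\alpha$, as in Corollary \ref{cor:poly}.}

\begin{theorem}\label{thm:hard}
Fix $n\geq 5$. Given the table of $\alpha$, it is coNP-complete to decide whether $\alpha$ is implementable with $LP_\alpha$ individually strategy-proof. The same is true if efficiency is required as well. The problem remains hard when $\alpha$ is known to be implementable, to name one compromiser at each infeasible allocation, and to induce an efficient mechanism.
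\end{theorem}

In the proof, two agents compete for one object, while the compromises of three others trace a route through a directed graph. One competitor can gain by delaying her claim exactly when that route is a Hamiltonian path from a given vertex. The reduction relies on the fact that a run never revisits an object. By part (iii) of Theorem \ref{thm:main}, this fact can be ignored when testing group strategy-proofness.

\section{Comparisons Across Mechanisms}\label{sec:comparisons}

\citet[Proposition 8]{RA23} show that, among consistent implementable assignments, an agent weakly gains if the others are made to compromise at more allocations and she at fewer. The conclusion holds for all coherent assignments, and the condition on her own compromises can be dropped.

\begin{proposition}
Let $\alpha$ and $\alpha'$ be coherent assignments for the same constraint, and suppose that $\alpha(x)-\{i\}\subset\alpha'(x)$ for all $x$. At any profile where $LP_\alpha$ and $LP_{\alpha'}$ differ, agent $i$ strictly prefers the outcome of $LP_{\alpha'}$.
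\end{proposition}

\begin{proof}
Let $y\neq y'$ be the outcomes under $\alpha$ and $\alpha'$, and let $z_j$ be the better of $y_j$ and $y'_j$ for each agent $j$. By Theorem \ref{thm:main}, $z$ points to $y$ under $\alpha$ and to $y'$ under $\alpha'$. It differs from at least one of them, so it is infeasible. Hence $\alpha(z)$ and $\alpha'(z)$ are nonempty subsets of the disjoint sets $d(z,y)$ and $d(z,y')$. The hypothesis then forces $\alpha(z)=\{i\}$. So $z_i\neq y_i$, which means that $y'_i\succ_i y_i$.
\end{proof}

\section{A Three Agent, Three Object Example}\label{sec:example}

Several assignments can induce the same mechanism, so an inconsistent assignment might always be replaceable by a consistent one. The assignment below shows otherwise. Rows give the object of agent $1$, columns that of agent $2$, and panels that of agent $3$. A dot marks a feasible allocation, and the other cells list the compromisers.

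\begin{center}
\begin{tabular}{c|ccc}
\multicolumn{4}{c}{$x_3=a$}\\
 & $a$ & $b$ & $c$\\ \hline
$a$ & $1,2$ & $1$ & $1$\\
$b$ & $2$ & $3$ & $\cdot$\\
$c$ & $2$ & $\cdot$ & $\cdot$
\end{tabular}
\qquad
\begin{tabular}{c|ccc}
\multicolumn{4}{c}{$x_3=b$}\\
 & $a$ & $b$ & $c$\\ \hline
$a$ & $2$ & $1$ & $\cdot$\\
$b$ & $2$ & $\cdot$ & $\cdot$\\
$c$ & $2$ & $\cdot$ & $\cdot$
\end{tabular}
\qquad
\begin{tabular}{c|ccc}
\multicolumn{4}{c}{$x_3=c$}\\
 & $a$ & $b$ & $c$\\ \hline
$a$ & $1$ & $1$ & $1$\\
$b$ & $2$ & $\cdot$ & $\cdot$\\
$c$ & $\cdot$ & $\cdot$ & $\cdot$
\end{tabular}
\end{center}

Objects $b$ and $c$ are freely available, while an agent's access to $a$ depends on what the others take.

\begin{proposition}\label{prop:strict}
This assignment is coherent, and no consistent assignment induces the same mechanism.
\end{proposition}

The obstacle to consistency appears when all agents rank the objects $a,b,c$. Everyone then compromises, and the outcome is $(b,b,b)$. Consistency permits this only if some agent's top choice is unavailable to her in every feasible allocation. Here each agent can obtain $a$.

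\section{Beyond Local Priority Mechanisms}\label{sec:beyond}

\subsection{Non-Examples}

Given a mechanism $f$, agent $i$ is a \textbf{fixed compromiser} at $x$ if $f_i(\succ)\neq x_i$ for all $\succ\,\in P^x$. A local priority mechanism has a fixed compromiser at each infeasible $x$, namely any member of $\alpha(x)$. Drawing on \citet{PU17}, \citet{RA23} note that all group strategy-proof and efficient house allocation mechanisms are local priority mechanisms. The following examples show that this does not extend to other constraints.

\begin{example}\label{ex:cyclic}
There are three agents, indexed modulo $3$, and three objects $a,b,c$. Let $s_i$ be the object which $i$ prefers among $b$ and $c$. Agent $i$ is \emph{excused} if $s_{i+1}=b$ and $s_{i+2}=c$. At most one agent is excused.\footnote{The pattern is a well-known partition of the three-dimensional cube into subcubes, denoted $S_3$ by \citet{Filmus22}. Letting the others' messages decide who wins a prize is the idea of impartiality in \citet{HM13}.} An excused agent receives her top choice, and every other agent $j$ receives $s_j$. The constraint is the image of this mechanism. The allocation $(a,a,a)$ is infeasible, and it has no fixed compromiser because any agent may be excused.
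\end{example}

The same pattern can be placed inside an ordinary school choice problem.

\begin{example}\label{ex:school}
There are six students $1,2,3,1',2',3'$. School $a$ has three seats, and schools $b$ and $c$ have six each. An allocation is feasible if it respects these capacities. Define $s_j$ for every student as above, and excuse students $1,2,3$ by the same rule. Let $L_0=\{1,2,3\}$ and $L_i=(L_0-\{i\})\cup\{i'\}$ for $i=1,2,3$. Let $W$ be the set of students who do not rank $a$ first. Choose a set $L\supset W$ by the first of the following rules which applies.
\begin{enumerate}
\item If $|W|\geq 3$, then $L=W$.
\item If $W\subset L_0$, then $L=L_i$ when some $i\in L_0-W$ is excused, and $L=L_0$ otherwise.
\item If $i'\in W\subset L_i$ for some $i$, then $L=L_i$.
\item Otherwise $|W|=2$, and $L$ consists of $W$ and the first other student in a fixed order.
\end{enumerate}
Each $j\in L$ attends $s_j$, and the remaining students attend $a$. When everyone ranks $a$ first, each of $L_0,\dots,L_3$ can occur. No student belongs to all four sets, so there is no fixed compromiser.
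\end{example}

\begin{proposition}\label{prop:nonlp}
The mechanisms in Examples \ref{ex:cyclic} and \ref{ex:school} are group strategy-proof and efficient, but are not local priority mechanisms. Given $n$ and $m$, all group strategy-proof and efficient mechanisms, for all constraints, are local priority mechanisms if and only if $n\leq 2$ or $m\leq 2$.
\end{proposition}

The two-agent case is due to \citet{RA20}. We include a proof since it is brief.

\subsection{All Group Strategy-proof Mechanisms}

Theorem \ref{thm:main} describes the outcome without running the algorithm: it is the feasible allocation to which all weakly better allocations point. We now replace ``points to'' with a general relation. Fix a set $T\subset P$ of $m(m-1)$ rankings such that each ordered pair of distinct objects is ranked first and second by one of them.\footnote{This is the ``free pair at the top'' richness condition from the study of dictatorial domains; see \citet{ACS03}.}

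\begin{definition}
Let $R\subset\alloc\times C$. A feasible allocation $y$ is \textbf{supported} at $\succ$ if $(z,y)\in R$ for all $z\in U_\succ(y)$. The relation $R$ is \textbf{decisive} if exactly one allocation is supported at each profile in $T^n$.
\end{definition}

\begin{theorem}\label{thm:all}
Fix any constraint $C$. If $R$ is decisive, then exactly one allocation is supported at every profile in $\pp$, and the mechanism which selects it is group strategy-proof. This mechanism is efficient if and only if $(y,y)\in R$ for all $y\in C$. Conversely, every group strategy-proof mechanism arises from a decisive relation.
\end{theorem}

With $K=m^n$, both $R$ and $T^n$ have at most $K^2$ elements. Every group strategy-proof mechanism therefore has a description which can be written down and verified in time polynomial in the number of allocations.

\section{Discussion and Further Directions}\label{sec:discussion}

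Theorem \ref{thm:hard} leaves open the cases of three and four agents. With two agents, individual strategy-proofness and efficiency together are equivalent to group strategy-proofness for mechanisms with image $C$ \citep{RA20}, so Corollary \ref{cor:poly} decides whether both hold. The theorem also leaves room for useful sufficient conditions for individual strategy-proofness.

Our tests are polynomial in the number of allocations, which is exponential in the number of agents. In large markets the assignment will be given by a formula, and coherence will have to be verified by an argument. Finally, Proposition \ref{prop:nonlp} identifies the market sizes at which local priority mechanisms exhaust the group strategy-proof and efficient ones. We do not know how to identify the individual constraints with this property.

\section{Appendix}

\small

\subsection{Preliminary Observations}

Part (a) of the first lemma is the usual invariant for algorithms which move in one direction through a lattice; compare \citet{Garg20}.

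\begin{lemma}\label{lem:box}
Fix an assignment $\alpha$ and a profile $\succ$.
\begin{enumerate}
\item[(a)] If $y\in C$ and every allocation in $U_\succ(y)$ points to $y$, then the algorithm returns $y$ at $\succ$.
\item[(b)] If $\alpha$ is implementable, then $LP_\alpha$ is monotonic at $\succ$ if and only if the run at $\succ$ is coherent.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The algorithm starts in $U_\succ(y)$. Any $z\neq y$ in this set is infeasible, and each $j\in\alpha(z)$ has $z_j\succ_j y_j$. So the algorithm neither stops nor fails at $z$, and its next allocation is again in $U_\succ(y)$. Since it takes finitely many steps, it reaches $y$.

(b) Let $y=LP_\alpha(\succ)$, so that the run has span $U_\succ(y)$. If the run is coherent, then (a) applies to every monotonic transformation of $\succ$ at $y$. Conversely, suppose that $LP_\alpha$ is monotonic at $\succ$, and take $z\neq y$ in $U_\succ(y)$. Lifting each $z_j$ to the top of $\succ_j$ is a monotonic transformation at $y$. At the new profile the algorithm starts at $z$ and returns $y$. Hence $z$ is infeasible. Each $j\in\alpha(z)$ leaves $z_j$ and never returns to it, so $\alpha(z)\subset d(z,y)$.
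\end{proof}

\begin{lemma}\label{lem:short}
If there is an incoherent complete path, then there is a short one. If $\alpha$ is implementable and some run is incoherent, then some short run is incoherent.
\end{lemma}

\begin{proof}
Let $x^0,\dots,x^p=y$ be an incoherent complete path with $p$ minimal. Then $p\geq 1$ and the tail $x^1,\dots,x^p$ is coherent. Denote the span of the tail by $B=\prod_j B_j$, and put $x=x^0$ and $S=d(x^0,x^1)$. Choose $z$ in the span of the whole path which does not point to $y$. Then $z\notin B$, so $z_i\notin B_i$ for some agent $i$. Any agent $j$ with $z_j\notin B_j$ belongs to $S$ and has $z_j=x_j$. Define $v,w\in B$ by
\[
v_j=\begin{cases} z_j&\text{if }z_j\in B_j,\\ y_j&\text{otherwise,}\end{cases}
\qquad\qquad
w_j=\begin{cases} v_j&\text{if }j\in S,\\ x_j&\text{otherwise.}\end{cases}
\]
Since $i\in d(x,w)\subset S\subset\alpha(x)$, the pair $x,w$ is a path.

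We claim that $w_j=y_j$ implies $v_j=y_j$. This is clear for $j\in S$. If $j\notin S$ and $w_j=y_j$, then $j$ holds $y_j$ at $x^1$. On the coherent tail she is never a compromiser while holding $y_j$, so $B_j=\{y_j\}$, and the claim follows.

Deleting consecutive repetitions from the list $w_j,v_j,y_j$ therefore leaves a list of distinct objects in $B_j$. Let $\succ_j$ begin with this list. Then $\succ\,\in P^w$ and $v\in U_\succ(y)\subset B$. By Lemma \ref{lem:box}(a), the run at $\succ$ leads from $w$ to $y$, and its span contains $v$. Placing $x$ in front of this run gives a complete path. Its span contains $z$, since $z_j\in\{x_j,v_j\}$ for all $j$, so it is incoherent.

This path is short. An agent outside $S$ does not move at $x$, and moves at most twice afterwards. An agent in $S$ has $w_j=v_j$, so she moves at most once after the first step. Agent $i$ has $w_i=y_i$ and moves exactly once.

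For the second statement, start instead from an incoherent run with $p$ minimal. Its tail is a run, hence coherent, and the same construction applies. Now $S=\alpha(x)$, and $x_j\notin B_j$ for all $j\in S$. Thus $d(x,w)=\alpha(x)$ and the new path is acyclic, so it is a run.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

\paragraph{(i) implies (iii):} Let $f=LP_\alpha$. Each allocation $x$ begins a complete path, namely the run at any profile in $P^x$. We claim that for every complete path $x^0,\dots,x^p=y$ there is a profile $\succ\,\in P^{x^0}$ such that $f(\succ)=y$ and $U_\succ(y)$ contains the span of the path. Proposition \ref{prop:maskin} and Lemma \ref{lem:box}(b) then show that the path is coherent.

We use induction on $p$. For $p=0$, any profile in $P^y$ will do. For $p\geq 1$, let $\succ\,\in P^{x^1}$ be the profile given by the claim for the tail, and let $S=d(x^0,x^1)$. Obtain $\succ'\,\in P^{x^0}$ by lifting $x^0_j$ to the top of $\succ_j$ for each $j\in S$, and let $y'=f(\succ')$. Since $S\subset\alpha(x^0)$, we have $y'_j\neq x^0_j$ for all $j\in S$. So no agent has lifted her object in $y'$, and $U_\succ(y')\subset U_{\succ'}(y')$. Monotonicity at $\succ'$ gives $y'=f(\succ)=y$. Finally, $U_{\succ'}(y)$ is a product set which contains $U_\succ(y)$ and $x^0$, so it contains the span of the whole path.

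\paragraph{(iii) implies (i):} Suppose that the algorithm fails at some profile after visiting $x^0,\dots,x^t$, because $i\in\alpha(x^t)$ holds her last choice. Append a complete path from $x^t$, ending at some $y$. The combined path is complete, hence coherent. Agent $i$ has been a compromiser while holding each object, so there is $s\leq t$ with $x^s_i=y_i$ and $i\in\alpha(x^s)$. Then $x^s$ does not point to $y$, a contradiction. So $\alpha$ is implementable. All runs are coherent, and Lemma \ref{lem:box}(b) and Proposition \ref{prop:maskin} give group strategy-proofness.

\paragraph{(ii) is equivalent to (iii):} Lemma \ref{lem:short} shows that (ii) implies (iii). For the converse we only need a short complete path from each $x$. Take any complete path from $x$, ending at $y$. Every allocation in $\prod_j\{x_j,y_j\}$ points to $y$. Starting at $x$ and repeatedly moving each compromiser $j$ to $y_j$, we therefore reach $y$ with each agent moving at most once.

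\medskip
Under these conditions the run at any $\succ$ is coherent. So its outcome $y$ is pointed to by all of $U_\succ(y)$, and is the only feasible allocation in that set. Uniqueness follows from Lemma \ref{lem:box}(a). \qed

\subsection{Proofs of Corollaries \ref{cor:three} and \ref{cor:poly}}

Necessity in Corollary \ref{cor:three} follows from Proposition \ref{prop:maskin}. If $LP_\alpha$ is not group strategy-proof, then some run is incoherent by Proposition \ref{prop:maskin} and Lemma \ref{lem:box}(b). By Lemma \ref{lem:short}, some short run is incoherent. At a profile with this run, every agent receives one of her top three choices, and monotonicity fails by Lemma \ref{lem:box}(b).

For Corollary \ref{cor:poly} we test condition (iii). Its first half is a reachability problem in a graph on $K$ vertices. For the second half, fix $y\in C$. Let $Z_y$ be the smallest set of pairs of allocations which contains $(y,y)$ and which, whenever it contains $(x,z)$, also contains
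\begin{enumerate}
\item $(x',z)$ for each $x'$ such that $x',x$ is a path, and
\item $(x,(x_j,z_{-j}))$ for each agent $j$.
\end{enumerate}
Then $(x,z)\in Z_y$ if and only if $z$ is in the span of some path from $x$ to $y$. Indeed, both operations preserve this property. Conversely, given such a path, traverse it backwards with the first operation, and apply the second operation for each $j$ at one point where she holds $z_j$. There are $K^2$ pairs, each with at most $K+n\leq 2K$ successors. So $O(K^3)$ operations suffice to compute $Z_y$ and to check that $z$ points to $y$ for all $(x,z)\in Z_y$. There are at most $K$ choices of $y$. \qed

\subsection{Proof of Proposition \ref{prop:sharp}}

No holder of $c$ is a compromiser, so always moving the compromisers to $c$ proves the first statement. Note also that a holder of $b$ is a compromiser only at $x^*$ or at an allocation where someone holds $c$.

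Consider a path ending at $\mathbf b$. Nobody ever holds $c$ on it. It cannot visit an allocation where agents $2,\dots,n$ all hold $a$, because from then on only agent $1$ would move. In particular it avoids $x^*$, so nobody leaves $b$. Any agent who ever holds $a$ thus holds it at the start, and it follows that $x^*$ is not in the span. Every $z\neq\mathbf b$ in the span is therefore infeasible, with all of its compromisers holding $a$. So the path is coherent.

Now consider a path ending at $\mathbf c$. Every allocation other than $\mathbf b$ points to $\mathbf c$. If the path is incoherent, each agent must therefore hold $b$ at some time and later leave it. Look at the first allocation at which anyone leaves $b$. Nobody holds $c$ there, since such an agent would already have left $b$. This allocation is thus $x^*$, and agent $1$ moves there. Each other agent holds $a$ and has not yet held $b$, so she must still move at least twice. \qed

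\subsection{Proof of Proposition \ref{prop:consistent}}

Call a path \emph{sequential} if it is acyclic and exactly one agent moves at each step. Under forward consistency, the agents who move at a step of a run can be moved one at a time, since those who have not yet moved remain compromisers. This turns the run into a sequential path with the same endpoints and span.

\begin{lemma}\label{lem:block}
Let $\alpha$ be backward consistent, and let $x^0,\dots,x^p$ be a sequential path with $p\geq 1$. Let $i$ be its first mover and $M$ the set of all its movers. Then $i\in\alpha(z)$ whenever $d(x^0,z)\subset M-\{i\}$.
\end{lemma}

\begin{proof}
We use induction on $|d(x^0,z)|$, the case $z=x^0$ being clear. Among the agents in $d(x^0,z)$, let $j$ be the one whose first move comes last, say at $x^t$. Then $t\geq 1$ and $j\in\alpha(x^t)$. For $s\leq t$ put $\tilde x^s=(z_j,x^s_{-j})$. For each $s<t$, backward consistency applied to $x^s,\dots,x^t$ shows that the agent who moves at $x^s$ belongs to $\alpha(\tilde x^s)$. Hence $\tilde x^0,\dots,\tilde x^t$ is a sequential path with first mover $i$. By the choice of $j$, its movers include every agent in $d(\tilde x^0,z)=d(x^0,z)-\{j\}$. The induction hypothesis gives $i\in\alpha(z)$.
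\end{proof}

Let $\alpha$ be implementable and consistent. By Lemma \ref{lem:box}(b), Proposition \ref{prop:maskin} and Theorem \ref{thm:main}, it suffices to show that each run is coherent. Replace the run by a sequential path $x^0,\dots,x^p=y$ as above, and take $z\neq y$ in its span. Let $x^t$ be the first allocation at which the mover, say $i$, leaves her object in $z$. By acyclicity, $z_i\neq y_i$. Any agent $j$ with $x^t_j\neq z_j$ has not yet reached $z_j$, so she moves later. Lemma \ref{lem:block}, applied to $x^t,\dots,x^p$, gives $i\in\alpha(z)$. Thus
\[
\alpha(z)\cap d(z,y)\neq\emptyset\quad\text{for every $z\neq y$ in the span.}
\]
Suppose that some $z$ in the span has a compromiser $k$ with $z_k=y_k$, and choose such a $z$ with $|d(z,y)|$ minimal. Then $z\neq y$, so there is an agent $i\in\alpha(z)\cap d(z,y)$. By forward consistency, $k$ is also a compromiser at $(y_i,z_{-i})$, contrary to minimality. So every allocation in the span points to $y$. \qed

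\subsection{Proof of Theorem \ref{thm:hard}}

Both problems are in coNP. A negative answer is certified by a profile at which the algorithm fails, by a profile and a profitable misreport, or, in the second problem, by a profile and a Pareto improvement.

For hardness, let $(V,E)$ be a directed graph without loops, with $k\geq 2$ vertices and a distinguished vertex $v_1$. It is NP-complete to decide whether there is a Hamiltonian path starting at $v_1$ \citep{GJ79}. The objects are $a$, $b$, the vertices, and the pairs $(v,\ell)$ with $v\in V$ and $1\leq\ell\leq k$. Let $D=\{(a,b),(b,a),(b,b)\}$. An allocation $x$ is feasible if $(x_1,x_2)\in D$ and $x_j=b$ for all $j\geq 3$.

\paragraph{The walk:} Call $(x_3,x_4,x_5)$ the \emph{state} of $x$. States of the following three types, where $u,v\in V$, are \emph{active}, and each has a designated mover.
\begin{center}
\begin{tabular}{cllc}
\toprule
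Type & State & Condition & Mover\\
\midrule
I & $((u,\ell),(u,\ell),u)$ & $\ell<k$ & $3$\\
II & $((v,\ell+1),(u,\ell),u)$ & $\ell<k$, $(u,v)\in E$ & $4$\\
III & $((v,\ell),(v,\ell),u)$ & $\ell\geq 2$, $u\neq v$ & $5$\\
\bottomrule
\end{tabular}
\end{center}
The states $((u,k),(u,k),u)$ are \emph{accepting}. Let $\omega^*=((v_1,1),(v_1,1),v_1)$. The preferences of agents $3,4,5$ define a \emph{walk}: start at their top choices and, while the state is active, send its mover to her next choice. A next choice exists because no mover passes $b$. The walk is \emph{successful} if it starts at $\omega^*$ and ends at an accepting state.

The table shows which transitions can lead to an active or accepting state. From $((u,\ell),(u,\ell),u)$ the only possibilities are the states $((v,\ell+1),(u,\ell),u)$ with $(u,v)\in E$. From such a state the only possibility is $((v,\ell+1),(v,\ell+1),u)$. From a state of type III only agent $5$ moves, giving another state of type III or the state $((v,\ell),(v,\ell),v)$. In particular, $\omega^*$ can occur only at the start of a walk.

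A successful walk thus passes through states $((v_\ell,\ell),(v_\ell,\ell),v_\ell)$ for $\ell=1,\dots,k$, with $(v_\ell,v_{\ell+1})\in E$. Agent $5$ moves between any two of these states and never returns to an object. So the vertices $v_\ell$ are distinct, and they form a Hamiltonian path. Conversely, given a Hamiltonian path $v_1,\dots,v_k$, let the rankings of agents $3$ and $4$ begin $(v_1,1),\dots,(v_k,k)$, and let that of agent $5$ begin $v_1,\dots,v_k$. The resulting walk is successful.

\paragraph{The assignment:} The compromiser at an infeasible $x$ is given by the first rule which applies.
\begin{enumerate}
\item If $x_2\notin\{a,b\}$, it is agent $2$.
\item If $(x_1,x_2)\in D$, it is the first agent $j\geq 3$ with $x_j\neq b$.
\item If the state is $\omega^*$ and $x_1=a$, it is agent $1$.
\item If the state is active, it is the designated mover.
\item If the state is accepting and $x_1=a$, it is agent $2$.
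\item Otherwise it is agent $1$.
\end{enumerate}
The table has $(k^2+k+2)^n$ entries and, for fixed $n$, can be written in polynomial time.

When one of rules 3--6 is used, either $x_1\notin\{a,b\}$ or $x_1=x_2=a$. Hence nobody gives up $b$, and $\alpha$ is implementable. Moreover, one of agents $1$ and $2$ gives up $a$ only when the other holds it, and the other then keeps it. So if at least one of these two agents ranks $a$ above $b$, then one who does so receives $a$. In every case all remaining agents receive $b$. The mechanism is therefore efficient.

\paragraph{Incentives:} By this description, only agents $1$ and $2$ could gain by misreporting, and only if both rank $a$ above $b$ before and after the misreport. At such a profile, rule 1 first brings agent $2$ to $a$. If the walk starts at $\omega^*$ and agent $1$ ranks $a$ first, then rule 3 applies and agent $2$ receives $a$. Otherwise rule 4 carries out the whole walk, after which rule 6 brings agent $1$ to $a$ if she is not already there. Agent $1$ then receives $a$ if and only if the final state is accepting.

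Thus agent $2$ can never gain, and neither can agent $1$ unless the walk is successful. If it is successful and agent $1$ ranks $a$ first, she receives $b$, but obtains $a$ by lifting a vertex to the top of her report. So $LP_\alpha$ is individually strategy-proof if and only if there is no Hamiltonian path starting at $v_1$. \qed

\subsection{Proof of Proposition \ref{prop:strict}}

Only holders of $a$ compromise. So each agent moves at most once on any path, and every allocation begins a short complete path. Agent $3$ compromises only at $(b,b,a)$, so she can move on a path ending at $y$ only if $y_1=y_2=b$. Fix a complete path ending at $y$, and take $z\neq y$ in its span. Then $z$ is obtained from $y$ by giving $a$ to some agents who moved. There are three cases.
\begin{enumerate}
\item If $y_3=a$, the first panel shows that $\alpha(z)=d(z,y)$.
\item If $y=(a,c,b)$, only agent $2$ can have moved, so $z=(a,a,b)$ and $\alpha(z)=\{2\}$. Likewise, if $y=(c,a,c)$, then $z=(a,a,c)$ and $\alpha(z)=\{1\}$.
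\item If $y\in\{b,c\}^3$, then $\alpha(z)\subset d(z,y)$, and we must show that $z$ is infeasible. If $z$ were feasible with $z_3=a$, agent $3$ would have moved although $(y_1,y_2)=(z_1,z_2)\neq(b,b)$. If $z=(a,c,b)$, then $y_2=c$, so agent $3$ held $b$ throughout. Agent $1$ would then have moved at $(a,a,b)$ or $(a,c,b)$, where she is not a compromiser. If $z=(c,a,c)$, agent $2$ would similarly have moved at $(a,a,c)$ or $(c,a,c)$, which is impossible.
\end{enumerate}
Hence the assignment is coherent.

Suppose that a consistent $\alpha'$ induces the same mechanism. When all agents rank the objects $a,b,c$, its run leads from $(a,a,a)$ to $(b,b,b)$. Make this run sequential, and let $i$ be the first mover. All three agents move, so Lemma \ref{lem:block} gives $i\in\alpha'(z)$ for every $z$ with $z_i=a$. This contradicts the feasibility of $(a,c,b)$, $(c,a,c)$ and $(c,c,a)$. \qed

\subsection{Proof of Proposition \ref{prop:nonlp}}

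Neither example has a fixed compromiser at $(a,\dots,a)$, so neither is a local priority mechanism. To prove group strategy-proofness, we check monotonicity. Under a monotonic transformation at the outcome, an agent who received her top choice keeps that top choice, and an agent $j$ who received $s_j$ keeps the same $s_j$.

In Example \ref{ex:cyclic}, if nobody was excused, then no $s_j$ changes and neither does the outcome. If $i$ was excused, then $s_{i+1}$, $s_{i+2}$ and the top choice of $i$ are unchanged, and again so is the outcome. The mechanism is therefore group strategy-proof. It is efficient because the constraint is its image.

In Example \ref{ex:school}, a monotonic transformation preserves $s_j$ for $j\in L$ and replaces $W$ by a set $W'$ with $W\subset W'\subset L$. We must show that $L$ is chosen again. If $W'=L$, this follows from rule 1. Otherwise $L$ was chosen by one of rules 2--4, so $|L|=3$ and $|W'|\leq 2$. If rule 4 was used, then $W'=W$. If rule 3 was used, it applies again with the same $i$. If rule 2 chose $L_0$, then $s_1,s_2,s_3$ are unchanged and nobody in $L_0-W'$ is excused, so it chooses $L_0$ again. Finally, suppose that rule 2 chose $L_i$ with $i\neq 0$. If $i'\in W'$, then rule 3 chooses $L_i$. If not, then $W'\subset L_0-\{i\}$, and $i$ is still excused because $i+1$ and $i+2$ belong to $L_i$. So rule 2 chooses $L_i$.

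This mechanism is also efficient. Only the students in $L-W$ miss their top choice, and they can improve only by moving to $a$. If there are such students, then $a$ is filled by three students who rank it first.

Example \ref{ex:cyclic} extends to all $n,m\geq 3$: ignore the additional objects, and always give $b$ to the additional agents. The resulting mechanism is monotonic, is efficient for its image, and has no fixed compromiser at $(a,a,a,b,\dots,b)$.

Now let $f$ be group strategy-proof and efficient, with $n\leq 2$ or $m=2$. Let $\alpha(x)$ be the set of fixed compromisers at $x$. By efficiency, it is empty if $x\in C$. We claim that it is nonempty if $x\notin C$. This is clear if $n=1$, and also if $m=2$, since then $P^x$ is a single profile. If $n=2$ and $\alpha(x)$ is empty, take $\succ,\succ'\,\in P^x$ with $f_1(\succ)=x_1$ and $f_2(\succ')=x_2$. Monotonicity gives $f(\succ)=f(\succ'_1,\succ_2)=f(\succ')$, so this outcome is $x$, a contradiction.

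Thus $\alpha$ is an assignment. Let $y=f(\succ)$, and take $z\neq y$ in $U_\succ(y)$. By efficiency, $z$ is infeasible. Lifting each $z_j$ to the top leaves the outcome at $y$, so $\alpha(z)\subset d(z,y)$. By Lemma \ref{lem:box}(a), $f=LP_\alpha$. \qed

\subsection{Proof of Theorem \ref{thm:all}}

An allocation $y$ which is supported at a profile remains supported after any monotonic transformation at $y$. Let $R$ be decisive.

\paragraph{Uniqueness:} Suppose that $y$ and $y'$ are supported at $\succ$. For each $j$, choose a ranking in $T$ which puts the set $\{y_j,y'_j\}$ on top, in the order given by $\succ_j$. The resulting profile is a monotonic transformation at both $y$ and $y'$, so $y=y'$.

\paragraph{Existence:} We use induction on the number of agents whose rankings lie outside $T$. If there are none, decisiveness applies. Otherwise, take $i$ with $\succ_i\,\notin T$, and hold $\succ_{-i}$ fixed. By the induction hypothesis, some allocation is supported whenever $i$ reports a ranking in $T$. Let $Y$ be the set of allocations obtained in this way. For $y\in Y$ put
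\[
Q(y)=\{o\in\obj : ((o,z_{-i}),y)\in R\text{ for all }z\in U_\succ(y)\}.
\]
Then $y$ is supported at $(\succ'_i,\succ_{-i})$ if and only if $Q(y)$ contains every $o\succsim'_i y_i$. In particular, $y_i\in Q(y)$.

Choose $y\in Y$ with $y_i$ best according to $\succ_i$, and take any $o\succ_i y_i$. Let $y'\in Y$ be supported when $i$ reports the ranking in $T$ which begins $o,y_i$. By the choice of $y$ we have $y'_i\neq o$, so $Q(y')$ contains $o$, $y_i$ and $y'_i$. Now let $i$ report a ranking with $y_i$ first and, if it is different, $y'_i$ second. Both $y$ and $y'$ are then supported, so $y=y'$ by uniqueness. Hence $o\in Q(y)$. Since $o$ was arbitrary, $y$ is supported at $\succ$.

The mechanism which selects the supported allocation is monotonic, and so is group strategy-proof. It selects $y$ on $P^y$ if and only if $(y,y)\in R$. Efficiency requires this for every $y\in C$. Conversely, if it holds for every $y\in C$, then the image is $C$ and the mechanism is efficient.

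\paragraph{The converse:} Given a group strategy-proof $f$, let $R=\{(z,y):y\in f(P^z)\}$. Fix $\succ$ and let $y'=f(\succ)$. For $z\in U_\succ(y')$, lifting each $z_j$ to the top does not change the outcome, so $y'$ is supported at $\succ$. Suppose that $y$ is also supported. Let $\succ'_j$ put $\{y_j,y'_j\}$ on top in the order given by $\succ_j$, and let $z$ be the allocation of top choices in $\succ'$. Monotonicity gives $f(\succ')=y'$. Since $z\in U_\succ(y)$, there is a profile $\succ''\,\in P^z$ with $f(\succ'')=y$. Now $U_{\succ'}(y)=\prod_j\{z_j,y_j\}\subset U_{\succ''}(y)$, so monotonicity also gives $f(\succ')=y$. Thus $f(\succ)$ is the only allocation supported at $\succ$. So $R$ is decisive and yields $f$. \qed

\end{document}
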